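\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Essential connectivity and global rigidity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Meng, Rolek, Wang and Yu proved that every 3-connected essentially 9-connected graph is globally rigid in the plane. We extend this to all dimensions $d\ge3$. High essential connectivity alone forces a $k$-connected graph to be globally rigid in $\R^d$ if and only if $k>2d+4-2\sqrt{2d+3}$. For smaller $k>d$, the only obstruction is a small vertex cover. Once it is excluded, the optimal essential connectivity is $\lceil\frac{k}{k-d}\binom{d+1}2\rceil$ for $d<k\le 4d/3$, and also for $d<k\le(2-o(1))d$. For the remaining $k<d(d+1)$ it is $(1+o(1))d(d+1)$. In particular, the optimal value for $(d+1)$-connected graphs is $d(d+1)^2/2$. The proofs combine discharging with random orderings of the edges.
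\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple. A {\bf framework} $(G,p)$ consists of a graph $G$ and a map $p:V(G)\to\R^d$. It is {\bf generic} if the coordinates are algebraically independent. The graph is {\bf globally rigid} in $\R^d$ if its generic frameworks are determined up to congruence by their edge lengths, and {\bf rigid} if this holds locally. Throughout, $D=\binom{d+1}2$.

A globally rigid graph on at least $d+2$ vertices is $(d+1)$-connected \cite{He}. The following result in the other direction was known for $d=2$ by the work of Lov\'asz and Yemini \cite{LY} and Jackson and Jord\'an \cite{JJ}.

\begin{thm}[Vill\'anyi \cite{Vi}]
Every $2D$-connected graph is globally rigid in $\R^d$.
\end{thm}

The constant is optimal, since Lov\'asz and Yemini \cite{LY} constructed arbitrarily large $(2D-1)$-regular $(2D-1)$-connected non-rigid graphs. Lower connectivity suffices for certain clique-covered graphs in $\R^3$ \cite{JJV}.

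Another way to weaken the hypothesis is to allow small cuts that split off very little, as Jackson, Servatius and Servatius \cite{JSS} did in the plane. Following \cite{LSWZ}, a graph $G$ on at least $t+1$ vertices is {\bf essentially $t$-connected} if, for every set $S$ of fewer than $t$ vertices, at most one component of $G-S$ contains an edge.

\begin{thm}[Gu, Meng, Rolek, Wang and Yu \cite{Gu}]\label{plane}
Every $3$-connected essentially $9$-connected graph and every $4$-connected essentially $6$-connected graph is globally rigid in $\R^2$.
\end{thm}

We know of no earlier analogue for $d\ge3$. The proof in \cite{Gu} uses the rank formula of \cite{LY}, which is special to the plane. Let $\tau(G)$ be the smallest size of a vertex cover of $G$. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge3$, $k\ge d+1$ and $t\ge\max\{\frac{kD}{k-d},4D\}$. Every $k$-connected essentially $t$-connected graph $G$ with $\tau(G)>t$ is globally rigid in $\R^d$.
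\end{thm}

\begin{thm}\label{large}
For every $\eps>0$ and all sufficiently large $d$, Theorem~\ref{main} holds with $(2+\eps)D$ in place of $4D$.
\end{thm}

For $d<k<2D$, let $t(d,k)$ be the least $t$ for which the conclusion of Theorem~\ref{main} holds. The graphs of Section~\ref{examples} and of \cite{LY} show that
\begin{equation}\label{lower}
t(d,k)\ge\max\Big\{\Big\lceil\frac{kD}{k-d}\Big\rceil,\,2D\Big\}.
\end{equation}
Hence equality holds for all $d\ge3$ when $k\le4d/3$, and for all large $d$ when $k\le(2-\eps)d$. In particular $t(d,d+1)=d(d+1)^2/2$ and $t(3,4)=24$. For $d=2$, the right side of \eqref{lower} gives the constants $9$ and $6$ of Theorem~\ref{plane}. For all other $k$, our theorems match \eqref{lower} within a factor that is at most $2$ and tends to $1$ as $d\to\infty$. We expect equality there too, but do not prove it.

Theorem~\ref{plane} has no condition on $\tau(G)$. We determine exactly when some such condition is needed. It is needed throughout the ranges in which we have found $t(d,k)$.

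\begin{thm}\label{literal}
Let $d\ge3$. If $k>2d+4-2\sqrt{2d+3}$, then every $k$-connected essentially $2d(d+1)^2$-connected graph is globally rigid in $\R^d$. Otherwise, for every $t$, some $k$-connected essentially $t$-connected graph is not globally rigid in $\R^d$.
\end{thm}

The use of discharging comes from \cite{Gu}. The closure under weakly globally linked pairs and the rank estimate by a uniformly random vertex order come from \cite{Vi}; see also \cite{JJV}. A uniform vertex order loses too much at vertices of small degree, so we order the edges instead, in several rounds.

Section~2 contains the common tools. Sections~3--5 prove the sufficient conditions, and Section~\ref{examples} gives the examples.

Let $r$ be the rank function of the generic $d$-dimensional rigidity matroid. A pair $uv$ is {\bf linked} in $H$ if $r(H+uv)=r(H)$. We use the following standard facts \cite{Wh}.
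\begin{itemize}
\item If $|V(H)|\ge d$, then $r(H)\le d|V(H)|-D$, with equality exactly when $H$ is rigid.
\item The union of two rigid graphs with at least $d$ common vertices is rigid (gluing).
\item Adding a vertex of degree $i\le d$ raises the rank by $i$ (0-extension).
\item Adding a vertex of degree $d+1$ raises the rank by $d+1$ if two of its neighbors were not linked (1-extension).
\end{itemize}
We write $x^+=\max\{x,0\}$. A $t^+$-vertex is a vertex of degree at least $t$.

\section{The closure and random orderings}

Call a non-adjacent pair $uv$ of a graph $H$ {\bf addable} if there is a set $V_0\ni u,v$ such that $uv$ is linked in $H[V_0]$ and some $u$--$v$ path has no inner vertex in $V_0$.

\begin{lem}[Jord\'an and Vill\'anyi \cite{JV}; see {\cite[Section 2.2]{Vi}}]
If $uv$ is addable and $H+uv$ is globally rigid in $\R^d$, then so is $H$.
\end{lem}

In Sections 2--5, $G=(V,E)$ is a $k$-connected graph, $k\ge d+1$, that is not globally rigid in $\R^d$. Add addable pairs until none is left, and call the result $\bar G$. Then $\bar G$ is not complete. By induction, it is contained in every supergraph of $G$ that has no addable pair. A {\bf clique} always means a clique of $\bar G$.

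The next lemma follows an argument in \cite{Vi}.

\begin{lem}\label{cliques}
Two distinct maximal cliques share at most $d-1$ vertices. Hence a vertex with $d$ neighbors in a maximal clique belongs to it.
\end{lem}

\begin{proof}
Suppose $|K\cap K'|\ge d$ and let $z\in K\cap K'$. Then $\bar G[K\cup K']$ is rigid. We claim that $\bar G[K\cup K']-z$ is rigid too. This is clear if $|K\cap K'|>d$. Otherwise take a shortest path from $K-K'$ to $K'-K$ in $\bar G-(K\cap K')$. Its ends are not addable, so they are adjacent, and the claim follows by a 0-extension and gluing. The paths through $z$ now show that $K\cup K'$ is a clique, a contradiction.
\end{proof}

For $S\subseteq V$, let $\rho(S)=d+1$ if $|S|>d$ and $S$ is not a clique, and let $\rho(S)=\min\{|S|,d\}$ otherwise. When an edge $uv$ of $\bar G$ is added to a subgraph $H$ of $\bar G$, we say that $v$ {\bf picks} it if $\rho(N_H(v)+u)>\rho(N_H(v))$. By Lemma~\ref{cliques}, this happens whenever $N_H(v)$ lies in a maximal clique that misses $u$.

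\begin{lem}\label{pick}
If $v$ picks $uv$, then $r(H+uv)=r(H)+1$.
\end{lem}

\begin{proof}
Let $S=N_H(v)$. If $|S|<d$, use a 0-extension. Otherwise $|S|=d$ or $S$ is a clique, so joining $v$ to $S$ raises the rank of $\bar G-v$ by exactly $d$. The set $S+u$ contains a non-adjacent pair. This pair is not addable, so it is not linked in $\bar G-v$. By a 1-extension, joining $v$ to $S+u$ raises the rank by at least $d+1$. Thus $uv$ is not linked in a supergraph of $H$.
\end{proof}

Let $U$ be the set of vertices whose neighborhood in $\bar G$ is not a clique, and let $C=\bar G[U]$. The set $U$ is nonempty. A vertex outside $U$ lies in a unique maximal clique.

\begin{lem}\label{core}
For $v\in U$, neither $N_G(v)$ nor $N_C(v)$ is a clique. If $G$ is essentially $t$-connected and $\tau(G)>t$, then
\begin{enumerate}[\rm(a)]
\item $|N_G(u)\cup N_G(v)|\ge t+2$ for every $uv\in E$;
\item $N_G(v)\subseteq U$ for every $v\in U$ with $\deg_C(v)<t$.
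\end{enumerate}
\end{lem}

\begin{proof}
Suppose $N_G(v)+v$ lies in a maximal clique $K$. Delete from $\bar G$ the edges between $v$ and $V-K$. By Lemma~\ref{pick}, none of them is linked in the remaining graph. This graph therefore has no addable pair, and it contains $G$. So it equals $\bar G$, and $v\notin U$.

A maximal clique $K$ either lies in $U$, or $K\cap U$ is a cut and has at least $k$ vertices. In both cases $K$ is the only maximal clique containing $K\cap U$. A vertex $v\in U$ lies in two maximal cliques, so $N_C(v)$ is not a clique.

(a) Otherwise $S=(N_G(u)\cup N_G(v))-\{u,v\}$ has fewer than $t$ vertices, and $uv$ is a component of $G-S$. Then $S+u$ is a vertex cover, a contradiction.

(b) Let $S=N_C(v)$ and $I=N_{\bar G}(v)-U$, and suppose that $v$ has a $G$-neighbor in $I$. The set $I+v$ is a union of components of $G-S$, so it spans all edges of $G-S$. As $S+v$ is not a vertex cover, some edge of $G$ lies in $I$. Let $K$ be the maximal clique containing it. Then $K\cap U$ is a proper subset of $S+v$, so $|K\cap U|<t$. It separates that edge from $V-K$. Hence each vertex of $V-K$ has all its $G$-neighbors in $K$, contrary to Lemma~\ref{cliques}.
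\end{proof}

In Sections 3 and 4 we declare some vertices of $U$ to be {\bf full}, including all those with $\deg_C\ge t$. Let $F$ consist of $G[U]$ and all edges of $C$ incident with a full vertex. The symbols $N(v)$ and $\deg(v)$ and the word neighbor then refer to $F$. Choose a maximal clique $K_v\ni v$ that minimizes $b(v)=|N(v)-K_v|$. The neighbors of $v$ in $K_v$ are {\bf inner}, and the others are {\bf outer}.

By Lemma~\ref{core}, $b(v)\ge1$, non-full vertices have degree at least $k$, and two adjacent non-full vertices have degree sum at least $t+2$. Moreover,
\begin{equation}\label{inner}
\deg_C(v)<t,\quad vx\in E,\quad x\in K_v\qquad\Longrightarrow\qquad\deg_C(x)\ge t+1-b(v).
\end{equation}
Indeed, if $\deg_C(x)<t$, then $N_C(x)+x$ misses at most $b(v)$ vertices of $N_G(x)\cup N_G(v)$.

The case $b=1$, $Z=\emptyset$ of the next lemma, and Lemma~\ref{uniform}, are essentially in \cite{Vi}.

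\begin{lem}\label{switch}
Let $N\subseteq N_{\bar G}(v)$, and suppose that every maximal clique containing $v$ misses at least $b\ge1$ vertices of $N$. Let $Z\subseteq N$ and $\max\{d,|Z|\}<i\le|N|$. Among the $i$-subsets of $N$ containing $Z$, the proportion of non-cliques is at least
\[
\min\Big\{1,\ \frac{b(i-|Z|)}{b(i-|Z|)+|N|-i-b+1}\Big\}.
\]
\end{lem}

\begin{proof}
Let $S$ be such a subset that is a clique, and let $K$ be the maximal clique containing $S+v$. Exchanging a vertex of $S-Z$ for a vertex of $N-K$ gives at least $b(i-|Z|)$ non-cliques $S'$. The set $S'$ determines $K$, since two candidates would share $v$ and $i-2\ge d-1$ further vertices. So $S'$ arises from at most $|N|-b-(i-1)$ sets $S$. Double counting finishes the proof.
\end{proof}

For integers $m\ge0$, let $\psi(m)=d+\frac12-\frac m2$ if $m\le d+1$, and $\psi(m)=D/m$ if $m\ge d$. The definitions agree at $d$ and $d+1$, and
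\[
m\psi(m)\le D,\qquad 0\le\psi(m)-\psi(m+1)\le\tfrac12,\qquad \psi(m)\le(1+\tfrac1d)\psi(m+1).
\]

\begin{lem}\label{uniform}
Let $S\subseteq N_{\bar G}(v)$ and $m=|S|$. Let $S^-$ be the set of predecessors of $v$ in a uniformly random order of $S+v$.
\begin{enumerate}[\rm(a)]
\item $\E\min\{|S^-|,d\}=d-\psi(m+1)$.
\item If $\rho(S)=d+1$, then $\rho(S^-)=d+1$ with probability at least $\frac12-\frac D{m(m+1)}$.
\item $\E\rho(S^-)\ge d+\frac12-\psi(m)$, unless $S$ is a clique and $m>d$.
\end{enumerate}
\end{lem}

\begin{proof}
The size of $S^-$ is uniform on $\{0,\dots,m\}$, which gives (a). By Lemma~\ref{switch}, the probability in (b) is at least $\frac1{m+1}\sum_{i=d+1}^m\frac im$. Part (c) follows from (a) if $m\le d$, and from (a) and (b) otherwise.
\end{proof}

The last lemma says how much charge compensates a vertex for a neighbor that may be absent.

\begin{lem}\label{price}
Let $m$ be a sum of $\Delta>d+1$ independent $0$--$1$ variables $\xi_u$ with means $\pi_u$, of which exactly $a$ have mean $1$. If $\pi_u>0$, give $u$ the {\bf price}
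\[
e_u=\Big(1+\frac1d\Big)\Big(\frac1{\pi_u}-1\Big)\frac D{\Delta^2}.
\]
If $\pi_u=0$, give $u$ either the price $e_u=\frac{d+1}\Delta$ or, provided $a\ge1$, the price $e_u=\frac D{a\Delta}$. Then
\[
\E\psi(m)\le\frac D\Delta+\sum_ue_u.
\]
\end{lem}

\begin{proof}
Raising a mean from $0$ to $\frac{d+1}\Delta$ lowers $\E\psi(m)$ by at most $\frac{d+1}{2\Delta}$, and the new price is at most $\frac{d+1}{2\Delta}$. So we may assume that all variables of mean $0$, say $\ell$ of them, have price $\frac D{a\Delta}$.

For $\pi_u>0$ let $z_u=1+(1+\frac1d)(\frac1{\pi_u}-1)$. From $\psi(m)\le(1+\frac1d)\psi(m+1)$ we get $\E\psi(m)\le z_u\E[\xi_u\psi(m)]$. Hence $(a+\sum'1/z_u)\,\E\psi(m)\le\E[m\psi(m)]\le D$, where $\sum'$ runs over $0<\pi_u<1$. By the Cauchy--Schwarz inequality,
\[
\E\psi(m)\le\frac D{\Delta^2}\Big(\frac{(a+\ell)^2}a+{\sum}'z_u\Big)\le\frac D{\Delta^2}\Big(\Delta+\frac{\Delta\ell}a+{\sum}'(z_u-1)\Big).
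\]
If $a=0$, then $\ell=0$ and the terms with denominator $a$ are omitted.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $G$ be a counterexample. Put $\gamma=D/t\le\frac14$ and $k_0=d/(1-\gamma)$. The hypothesis on $t$ gives $k\ge k_0$.

Let the full vertices be those with $\deg_C\ge t$. Then $F$ has minimum degree at least $k_0>d$, and adjacent vertices have degree sum at least $t+2$. Call $v$ {\bf light} if $\deg(v)\le t/2$, and {\bf heavy} otherwise. No two light vertices are adjacent.

Let $A$ be the set of non-full vertices $v$ with $b(v)=1$, and let $v^*$ be the outer neighbor of $v\in A$. By \eqref{inner}, the inner neighbors of $v$ are exactly the full vertices of $K_v$. Their number is $n_v=\deg(v)-1\ge d$, and we call $v$ a {\bf dependent} of each of them. If $v^*\in A$, then $(v^*)^*=v$. Let $H$ and $L$ be the sets of heavy and light vertices outside $A$.

A vertex $w\in L$ of degree $j$ is {\bf tight} if $j\le(3d+1)/2$, and {\bf ordinary} otherwise. For an ordinary $w$ with $h$ neighbors in $H$, put
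\[
\Delta_w=t+2-j,\qquad g_w=\frac D{\Delta_w},\qquad \pi_w=\frac h{\Delta_w},\qquad f_w=\frac12-\frac D{j(j-1)}.
\]
As $j\ge6$, we have $g_w\ge D/(t-4)$. Let $X$ contain $H$, and contain each ordinary $w$ independently with probability $\pi_w$. We add the edges of $F$ in three rounds.

\smallskip\noindent{\bf Round 1.} The vertices of $X$ come in uniformly random order. Each adds its edges to the earlier ones and gets charge $1$ for each of these edges that it picks.

\smallskip\noindent{\bf Round 2.} The heavy vertices come in an independent uniformly random order. Each adds its remaining edges to $L$, beginning with an edge that we may choose depending on $X$. An edge gives charge $1$ to its end in $L$ if that end picks it. Otherwise it gives charge $1$ to its heavy end if that end picks it.

\smallskip\noindent{\bf Round 3.} Each $v\in A$ adds the edges to its inner neighbors. It picks $d$ of them and gets charge $d$. Finally we add the edges $vv^*$ with $v^*\notin L$. Such an edge is picked by $v$, and gives charge $\frac12$ to each end.

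\smallskip
By Lemma~\ref{pick}, the total charge is at most $r(F)<d|U|$. We redistribute it so that every vertex has expected final charge $\mu\ge d$, which is a contradiction.

For $w\in L$ and $x\in N(w)$, condition on $w\notin X$. Let $f(w,x)$ be the probability that $w$ does not pick $wx$, and let $y(w,x)$ be the probability that $wx$ is its $(d+1)$st pick. Then $\sum_xy(w,x)=1$ and
\begin{equation}\label{fy}
f(w,x)+y(w,x)=1-\frac d{\deg(w)}\ge\gamma.
\end{equation}
The discharging rules are as follows.
\begin{enumerate}[(R1)]
\item A tight vertex $w$ gives $y(w,x)$ to each neighbor $x$.
\item An ordinary vertex $w$ gives $(g_w-f_w)^+$ to each neighbor, and a further $(1+\frac1d)(\frac1{\pi_w}-1)D/\Delta_w^2$ to each neighbor in $H$.
\item A vertex $v\in A$ with $v^*\in L$ gives $\gamma/n_v$ to each inner neighbor. If $v^*$ is ordinary, then $v$ also gives $g_{v^*}-\gamma$ to $v^*$.
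\item A vertex $v\in A$ with $v^*\notin L$ gives $1/(2n_v)$ to each inner neighbor.
\end{enumerate}

\begin{claim}\label{offers}
Let $w\in L$ have degree $j$ and let $x\in N(w)$. If $w$ is ordinary, then $f(w,x)\ge f_w$. If $w$ is tight, then $y(w,x)\ge\frac{d+1}{t+1-j}$.
\end{claim}

\begin{proof}
We have $b(w)\ge2$, so the first statement is Lemma~\ref{uniform}(b) applied to the set $N(w)-x$ and the predecessors of $x$.

Let $w$ be tight. If $j=d+1$, then $y(w,x)=\frac1{d+1}$, which is enough. Otherwise $x$ is in position $d+1$ with probability $1/j$, and Lemma~\ref{switch} with $b=2$ and $Z=\{x\}$ gives $y(w,x)\ge\frac{2d}{j(j+d-2)}$. It remains to check that
\[
2d(4D+1-j)-(d+1)j(j+d-2)\ge0.
\]
The left side decreases in $j$. At $j=(3d+1)/2$ it equals $(d-3)(d^2-4d-1)/4$, which is nonnegative unless $d=4$. For $d=4$ we have $j\le6$, and the value at $j=6$ is $40$.
\end{proof}

\begin{claim}
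$\mu(v)\ge d$ for every $v\in A\cup L$.
\end{claim}

\begin{proof}
Let $v\in A$. If $v^*\notin L$, then $v$ gets $d+\frac12$ and gives $\frac12$. If $v^*=w\in L$, then $v$ picks $vw$ in Round 2, and it gets the charge of this edge with probability at least $f(w,v)$. This is also true when $w\in X$, since then more edges at $w$ precede $vw$. By \eqref{fy} and Claim~\ref{offers}, $v$ gets at least $d+\gamma$ if $w$ is tight, and at least $d+g_w$ otherwise. So $\mu(v)\ge d$.

A tight vertex gets $d+1$ and gives $1$.

Let $w$ be ordinary, with $j$ and $h$ as above, and let $g=g_w$. If $w\notin X$, it gets $d+1$. If $w\in X$, it gets at least $d+\frac12-D/h$ in expectation. This follows from Lemma~\ref{uniform}(c) if $\rho(N(w)\cap H)=d+1$, and otherwise from Lemma~\ref{uniform}(a) and a further pick in Round 2. Thus
\[
\mu(w)\ge d+1-\phi(\pi_w)+(j-h)(g-\gamma)-j(g-f_w)^+,\qquad \phi(\pi)=g+\tfrac\pi2+(1+\tfrac1d)(1-\pi)g.
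\]
Let $p=j/\Delta_w\le1$. Since $(1+\frac1d)g-\frac12\le g-\gamma$, we have $\phi(\pi_w)-\phi(p)\le(j-h)(g-\gamma)$. Also $g\le(1+p)/4$. Hence
\begin{equation}\label{slack}
\mu(w)-d\ge\tfrac14(1-p)\big(3-(1+\tfrac1d)(1+p)\big)-j(g-f_w)^+,
\end{equation}
and the first term on the right is nonnegative.

The function $\frac D{j(j-1)}+\frac D{t+2-j}$ is convex in $j$. It is at most $\frac15+\frac3{10}$ at $j=2d$, and at most $\frac1{4D-2}+\frac D{2D+2}\le\frac12$ at $j=t/2$. So $g\le f_w$ if $j\ge2d$, and we are done in this case.

Otherwise $(3d+2)/2\le j\le2d-1$. Then $d\ge4$ and $p\le\frac{2d-1}{2d^2+3}\le\frac15$, so the first term in \eqref{slack} is at least $\frac3{10}$. Moreover,
\[
j(g-f_w)\le\frac{j(j-2)}{8d^2}-\frac j4+\frac D{j-1}.
\]
The right side decreases in $j$ on this range. At $j=(3d+2)/2$ it is less than $\frac9{32}-\frac{d-2}{24}<\frac3{10}$.
\end{proof}

\begin{claim}
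$\mu(x)\ge d$ for every $x\in H$.
\end{claim}

\begin{proof}
Let $S$ consist of $N(x)\cap X$ and the vertices $v\in A$ with $v^*=x$, and let $m=|S|$. Each such $v$ brings $x$ the charge $\frac12$ in Round 3, and raises $\E\rho(S^-)$ by at most $\frac12$. So Lemma~\ref{uniform}, applied to $S$, bounds from below the expected charge of $x$ from Rounds 1 and 3.

We apply Lemma~\ref{price} to the indicators of $u\in S$. Tight neighbors get the price $\frac{d+1}\Delta$, and dependents get the price $\frac D{a\Delta}$.

\smallskip\noindent{\bf Case 1:} The non-tight neighbors of $x$ do not form a clique.

Let $\Delta=\deg(x)$ and $g=\max\{\frac D\Delta,\frac D{t-4}\}\le\frac12$. Fix $X$, and suppose that $m>d$ and $S+x$ lies in a maximal clique $K$. For a dependent $v$ of $x$, the full vertices of $K_v$ lie in $S+x$, so $K_v=K$. Hence some ordinary neighbor $w\notin X$ lies outside $K$. Let $x$ begin Round 2 with $xw$. Then $x$ picks this edge, and together with the first payment of (R2) it gains at least $g_w\ge g$. For all other $X$ we use Lemma~\ref{uniform}(c). In total $x$ has at least $d+g-\E\psi(m)$ so far.

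Tight and ordinary neighbors pay their prices, by Claim~\ref{offers} and the second payment of (R2). If $x$ has no dependent, we are done.

Otherwise $x$ is full, so $D/\Delta\le\gamma$, and $a\ge n_v-1$ for every dependent $v$. Under (R4), $v$ pays its price. Under (R3), $v$ is heavy, so $a\ge(t-3)/2$, and $v$ pays at least $\frac D{(a+1)\Delta}$. The total shortfall is then at most
\[
\frac D{a(a+1)}\le\frac{4D}{t(t-4)}=\frac D{t-4}-\gamma\le g-\frac D\Delta .
\]
By Lemma~\ref{price}, $\mu(x)\ge d$.

\smallskip\noindent{\bf Case 2:} A maximal clique $K$ contains $x$ and all its non-tight neighbors.

Fix a tight neighbor $w\notin K$, and let $x$ begin Round 2 with $xw$. By Lemma~\ref{uniform}(a) and \eqref{fy}, the three rounds and the payment of $w$ give $x$ at least $d+\gamma-\E\psi(m+1)$. We apply Lemma~\ref{price} to $m+1$, giving $w$ the mean $1$. Now $a\ge n_v$ for every dependent $v$.

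If $x$ is full, take $\Delta=\deg(x)$. Then $D/\Delta\le\gamma$ and all prices are paid.

If $x$ is not full, it has no dependents. Since $x\notin A$, it has a second tight neighbor $w'$, say of degree $j'$. Leave out $w'$ and take $\Delta=\deg(x)-1$. Then $\Delta\ge t+1-\deg(u)$ for every tight neighbor $u$, and $\Delta\ge t+1-j'\ge\Delta_u$ for every ordinary neighbor $u$. So all prices are paid. Finally, since $\gamma(j'-1)\le d+1$,
\[
\gamma+y(w',x)\ge\gamma+\frac{d+1}{t+1-j'}\ge\frac D{t+1-j'}\ge\frac D\Delta .\qedhere
\]
\end{proof}

Thus every vertex of $U$ has $\mu\ge d$, and Theorem~\ref{main} follows.

\section{The proof of Theorem \ref{large}}

Let $G$ be a counterexample. We may assume that $\eps\le1$ and, by Theorem~\ref{main}, that $t<4D$. Asymptotic notation refers to $d\to\infty$ with $\eps$ fixed. Keep $\gamma=D/t$ and $k_0=d/(1-\gamma)\le k$, so that $4d/3<k_0<2d$. Put
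\[
s=(2+\tfrac\eps2)D,\quad \gamma'=D/s,\quad \beta=d^{0.1},\quad \beta'=d^{0.2},\quad \kappa=d^{-0.3},\quad \theta=d^{-0.5}.
\]
Then $\gamma+\Omega(1)\le\gamma'\le\frac12-\frac\eps{10}$, and $\lambda:=2\gamma'(1+\frac1d)\le1-\frac\eps{10}$.

A maximal clique $K$ is {\bf big} if $|K\cap U|\ge t-\beta'$. A vertex of $U$ is full if it has $\deg_C\ge t-\beta$ or lies in a big clique. Then $F$ has minimum degree at least $k_0$, and adjacent vertices have degree sum at least $t$. A big clique is {\bf special} if it contains at least $k_0-1$ $t^+$-vertices. If $v$ lies in a big clique $K$ and $\deg(v)<t$, then $K_v=K$ and $b(v)\le\beta'$.

Let $A$ be the set of non-full vertices with $b(v)\le\beta$. We use the following classes.
\begin{itemize}
\item $v$ is {\bf low} if $\deg(v)\le\eps D/10$. No two low vertices are adjacent.
\item $v$ is {\bf hungry} if it has at least $d^{1.5}$ neighbors of degree at most $3d$.
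\item A low vertex outside $A$ is {\bf tight} if it has degree at most $k_0+d^{0.95}$ and at most $d^{0.95}$ hungry neighbors. Otherwise it is {\bf ordinary}.
\item A non-low vertex $v$ is {\bf last} if all its outer neighbors are low, and either $v\in A$, or $\deg(v)<t$ and $K_v$ is special.
\item A non-low vertex that is neither last nor in $A$ is {\bf regular} if its degree is at least $s/2$, and {\bf middle} otherwise.
\end{itemize}

By \eqref{inner}, the inner neighbors of $v\in A$ are the full vertices of $K_v$, and there are at least $k_0-\beta$ of them. They are all regular. Indeed, if one of them, $x$, were last, then $K_x$ would be big and so different from $K_v$. By Lemma~\ref{cliques}, $x$ would have a full outer neighbor.

Suppose that $v$ is last or in $A$. Then its inner neighbors are full, and $v$ is not hungry. The clique $K_v$ contains $n_v\ge k_0-\beta$ regular vertices that are full, and we call $v$ a {\bf dependent} of each of these. A last vertex is a dependent of all its regular neighbors. If $v$ is a dependent of $x$, then no maximal clique other than $K_v$ contains all regular neighbors of $x$.

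Let $X$ contain all regular vertices. Independently, put each middle vertex $u$ of degree $j$ into $X$ with probability $\pi_u=j/(s-j)$, and each ordinary vertex $w$ with $h$ regular neighbors with probability $\pi_w=h/s$. Assign independent times as follows. Vertices of $X$ get uniform times in $[0,1]$, and last vertices get time $1$. The other non-low vertices are called {\bf late} and get uniform times in $[\theta,1]$.

In Round 1, these vertices come in order of time, with ties broken arbitrarily. In Round 2, the non-low vertices add their edges to the low vertices outside $X$. The hungry vertices come first, and the others follow in an independent uniformly random order. Charge is assigned as in Rounds 1 and 2 of Section 3, with the low vertices in the role of $L$. The probabilities $f(w,x)$ and $y(w,x)$ are defined as there. Again it suffices to reach $\mu\ge d$ at every vertex.
\begin{enumerate}[(R1)]
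\item A tight vertex $w$ with $n$ hungry neighbors gives $3/d$ to each of them, and $(1-3n/d)y(w,x)$ to each other neighbor $x$.
\item An ordinary vertex gives $1/(2h)$ to each of its $h$ regular neighbors. A middle vertex $u$ of degree $j$ gives $c_u=\frac{1/\pi_u-1}{2(s-j)}$ to each regular neighbor.
\item A last vertex $v$ gives $\gamma/n_v$ to each vertex of which it is a dependent.
\item A non-last vertex $v\in A$ gives $\gamma'/n_v$ to each inner neighbor and $2\kappa$ to each outer neighbor. If $v$ is low, it gives a further $\gamma'/b(v)$ to each outer neighbor.
\end{enumerate}

Let $w$ be low, and let $x$ be a non-hungry neighbor, which is outer if $w\in A$. The {\bf offer} of $w$ to $x$ is $f(w,x)$ plus the following amount: the payment of (R1) if $w$ is tight, zero if $w$ is ordinary, and $\kappa+\gamma'/b(w)$ if $w\in A$.

\begin{claim}\label{offer2}
If $w$ is tight, then its offer is at least $\gamma$, and it pays $x$ at least $(1-o(1))/k_0$. Otherwise its offer is at least $\gamma+\kappa/2$, and at least $\gamma'$ when $\deg(w)>d^{1.5}$.
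\end{claim}

\begin{proof}
Let $w$ have degree $j$ and $n$ hungry neighbors. Suppose first that $w\notin A$. If $w$ picks $wx$ beyond position $d+1$, then its first $d+1$ neighbors lie in a maximal clique, and $x$ is the first of more than $\beta$ neighbors outside it. Therefore
\[
1-f(w,x)\le\frac{(d+1-n)^+}{j-n}+\frac1\beta,\qquad y(w,x)\le\frac1{j-n}+\frac1\beta .
\]
If $w$ is ordinary, this gives $f(w,x)\ge\gamma+\Omega(d^{-0.05})$, and $f(w,x)=1-o(1)$ when $j>d^{1.5}$.

If $w$ is tight, then $f(w,x)+y(w,x)=\frac{j-d}{j-n}\ge\gamma+\frac{\gamma n}j$ and $y(w,x)=o(1)$. So the offer is at least $\gamma$. Apply Lemma~\ref{switch} with $i=d+1$, where $Z$ consists of $x$ and the hungry neighbors. It gives $y(w,x)\ge(1-o(1))/(j-n)$, as required.

Now let $w\in A$ and $b=b(w)$. Moving the hungry vertices to the front does not decrease $f(w,x)$, so we may order $N(w)$ by independent uniform times in $[0,1]$. Let $T_1$ be the time of the $d$th inner neighbor. Let $T_2$ be the first time of an outer neighbor other than $x$, or $1$ if there is none. Then $f(w,x)\ge1-\E\max\{T_1,T_2\}$.

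The variable $T_1$ has mean $\frac d{j-b+1}\le1-\gamma+O(\beta/d)$ and variance $O(1/d)$. Hence
\[
f(w,x)\ge1-\E\max\{1-\gamma,T_2\}-O(d^{-0.5})=\gamma-\gamma^b/b-O(d^{-0.5}),
\]
and the offer is at least $\gamma+\kappa/2$. If $b=1$, the payment alone exceeds $\gamma'$. If $b\ge2$ and $j>d^{1.5}$, then $f(w,x)\ge\frac12-o(1)\ge\gamma'$.
\end{proof}

\begin{claim}
$\mu(v)\ge d$ if $v$ is low, last or in $A$.
\end{claim}

\begin{proof}
A low vertex outside $X$ gets $d+1$. A tight vertex gives at most $1$, and a low vertex of $A$ gives $2\gamma'+o(1)<1$. An ordinary vertex gives at most $\frac12$. If $h\ge1$, then by Lemma~\ref{uniform}(a) its expected loss from belonging to $X$ is at most $\frac hs(1+\frac Dh)\le\frac\eps{20}+\gamma'<\frac12$.

A last vertex gives $\gamma$. In Round 1 it gets $d$, or $d+1$ if it has an outer neighbor in $X$. In the former case let it begin Round 2 with any outer neighbor. It then gains the offer of that neighbor, which is at least $\gamma$.

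A late vertex $v\in A$ has $\Omega(d^2)$ regular inner neighbors. By the Chernoff bound, $d$ of them come before time $\theta$ with probability $1-o(1/d)$. It also has a non-low outer neighbor. That neighbor is not last, because last vertices have only full and low neighbors. So it precedes $v$ with probability at least $\frac12$. Thus $v$ gets at least $d+\frac12-o(1)$, and it gives $\gamma'+o(1)$.
\end{proof}

\begin{claim}
$\mu(x)\ge d$ if $x$ is middle, or regular with $\deg(x)<t-\eps D/10$.
\end{claim}

\begin{proof}
The vertex $x$ is not full, so $b(x)>\beta$. It has no low or last neighbor. Hence the times of $x$ and its neighbors can be coupled with independent uniform times in $[0,1]$ from which they differ by at most $\theta$. With uniform times, the set of neighbors that have arrived reaches $\rho=d+1$ at an expected time of at most $d/\deg(x)+1/\beta=o(1)$. Therefore, if $P$ is the set of neighbors preceding $x$, the expected charge of $x$ from Round 1 is
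\begin{equation}\label{gain}
\E\min\{|P|,d\}+1-o(1).
\end{equation}

Let $x$ be middle, of degree $j$. It gives at most $jc_x=\frac{s/2-j}{s-j}$. Its neighbors have degree more than $s/2$, so they are regular or in $A$. If $d^{1.5}$ of them are in $A$, then (R4) gives $x$ more than $d+1$. Otherwise $x$ has $(1-o(1))j$ regular neighbors. Then $\E\min\{|P|,d\}$ is $d-o(1)$ if $x$ is late, and at least $d-D/j-o(1)$ if $x\in X$. Hence
\[
\mu(x)\ge d+1-\frac{D+s/2-j}{s-j}-o(1)>d.
\]

Let $x$ be regular, and apply Lemma~\ref{price} to $m=|N(x)\cap X|$ with $\Delta=\deg(x)$. Neighbors in $A$ pay the price $\frac{d+1}\Delta$. We have $D/\Delta^2\le\lambda/\Delta$. For a middle neighbor $u$ of degree $j$ we have $\Delta\ge s-j$, and so
\[
\frac D{\Delta^2}+e_u\le\frac{\lambda s}{2\pi_u\Delta^2}=\lambda\,\frac{(s-j)+c_u(s-j)^2}{\Delta^2}\le\frac\lambda\Delta+c_u.
\]
Summing over the neighbors shows that $\E\psi(m)$ is at most $\lambda$ plus the payments to $x$. Now \eqref{gain} gives $\mu(x)\ge d+1-\lambda-o(1)>d$.
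\end{proof}

\begin{claim}
$\mu(x)\ge d$ if $x$ is regular and $\deg(x)\ge t-\eps D/10$.
\end{claim}

\begin{proof}
Call $x$ {\bf poor} if it is not hungry and some maximal clique $K^*$ contains $x$ and all its non-tight neighbors. In that case fix a tight neighbor $w^*\notin K^*$. Put $g=0$ if $x$ is hungry, and $g=\gamma$ if $x$ is poor. In the other cases put $g=\gamma+\kappa/2$ if $x$ has a neighbor of degree at most $d^{1.5}$, and $g=\gamma'$ if not.

Reserve the payment of $w^*$ and the payments that are part of offers from vertices of $A$. Call the other payments to $x$ {\bf free}. Let $S=N(x)\cap X$ and $m=|S|$. Put $m'=m+1$ if $S$ is a clique and $m>d$, and $m'=m$ otherwise. We first show that
\begin{equation}\label{free}
\mu(x)\ge d+g-\E\psi(m')+(\text{free payments}).
\end{equation}
Fix $X$. By Lemma~\ref{uniform}, we may assume that $x$ is not hungry, $m>d$, and $S+x$ lies in a maximal clique $K$. We must find a gain of $g$ beyond the bound of Lemma~\ref{uniform}(a).

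If $x$ is poor, let it begin Round 2 with $w^*$. Otherwise $x$ has a non-tight neighbor outside $K$, while all its dependents lie in $K$. If a late neighbor lies outside $K$, then it precedes $x$ with probability $(1-\theta)/2\ge g$, and this gives one more pick. If not, then all edges at $x$ from Round 1 lie in $K$. Let $x$ begin Round 2 with a non-tight low neighbor outside $K$, whose offer is at least $g$ by Claim~\ref{offer2}. This proves \eqref{free}.

\smallskip\noindent{\bf Case 1:} $x$ lies in a big clique $K$.

Let $M=|K\cap U|$, and let $n$ be the number of regular vertices in $K$. Then $n\ge k_0-1$, and $n=M$ unless $K$ is special. We have $m'\ge n$, so $\psi(m')\le\gamma t/n$. The last vertices of $K$ give $x$ a total of $\gamma(M-n)/n$. It thus suffices to show that $g-\gamma$ and the other free payments add up to at least $\gamma(t-M)/n$. This quantity is at most $O(d^{-0.8})$.

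A hungry vertex gets $\Omega(1/d)$ from each of $d^{1.5}$ low neighbors, which is enough. If $x$ is neither hungry nor poor, then $g-\gamma\ge\kappa/2$ is enough.

Let $x$ be poor. Then $K^*=K$. If $x$ has $b$ neighbors outside $K$, their free payments total at least $(b-1)(1-o(1))/k_0$. If $\deg(x)\ge t$, this is enough, since $b-1\ge t-M$. If $\deg(x)<t$, then $K$ is not special, since $x$ is not last. So $n=M$, and we need only $o(1/d)$. Also $b\ge2$, since $b=1$ would make $K$ special by \eqref{inner}. Again the payments are enough.

\smallskip\noindent{\bf Case 2:} $x$ lies in no big clique.

We apply Lemma~\ref{price} to $m\le m'$. If $x$ is not hungry, we leave out its $\ell<d^{1.5}$ tight neighbors. If it is hungry, put $\ell=0$. Thus $\Delta=\deg(x)-\ell\ge s$.

The price of a middle or ordinary neighbor is at most $\lambda$ times its payment. Non-dependents of mean $0$ get the price $\frac{d+1}\Delta\le\frac1d$, and each of them makes a free payment of at least $\frac3d$. Dependents get the price $\frac D{a\Delta}$. Let $\sigma$ be their total shortfall, which is $0$ if $x$ is not full.

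If $x$ has a dependent $v$, then $\deg(x)\ge t-\beta$, $v\in A$ and $a\ge n_v-1\ge(1-o(1))k_0$. If $v$ is not last, it pays at least $\gamma/a$. If $v$ is last, then $n_v=\Omega(d^2)$, and it pays at least $(\gamma-O(d^{-2}))/a$. Therefore
\[
\sigma\le\frac\Delta a\Big(\frac D\Delta-\gamma+O(d^{-2})\Big)^+\le\Big(\frac12+o(1)\Big)\frac{\beta+\ell}{k_0}.
\]
It remains to cover $D/\Delta+\sigma$ by $g$ and the unused free payments.

If $x$ is hungry, then each neighbor of degree at most $3d$ pays $\Omega(1/d)$ more than we have used. The total is $\Omega(\sqrt d)$, which is enough.

Suppose that $x$ is neither hungry nor poor. If $x$ is not full and has no neighbor of degree at most $d^{1.5}$, then $\sigma=0$ and $g=\gamma'\ge D/\Delta$. Otherwise $\deg(x)\ge t-d^{1.5}$, and
\[
\frac D\Delta+\sigma\le\gamma+O(d^{-0.5})+\Big(\frac12+o(1)\Big)\frac\ell{k_0}.
\]
This is covered, as $g\ge\gamma+\kappa/2$ and the tight neighbors pay at least $(1-o(1))\ell/k_0$.

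Finally let $x$ be poor. Then $\deg(x)\ge t-3d$, so $D/\Delta\le\gamma+O(1/d+\ell/d^2)$. If $x$ is not full, then $\ell\ge b(x)>\beta$ and $\sigma=0$. If $x$ is full, then $\ell\ge\beta'-\beta$, because $K^*$ is not big. In both cases $D/\Delta+\sigma\le\gamma+(\frac12+o(1))\ell/k_0$. This is covered by $g=\gamma$ and the payments of the $\ell-1$ tight neighbors other than $w^*$.
\end{proof}

The last three claims cover all vertices of $U$, and Theorem~\ref{large} follows.

\section{The proof of Theorem \ref{literal}}

We prove the first statement here. The second is proved in Section~\ref{examples}.

Put $R=2d+2-k$. The condition $k>2d+4-2\sqrt{2d+3}$ is equivalent to $R<2\sqrt k$. It implies $k>4d/3$, since $(d-3)^2\ge0$. It also implies $2k>3(d-1)$, since $d^2-10d+73>0$.

Let $G$ be a counterexample, and put $T=2d(d+1)^2=4(d+1)D$. By Theorem~\ref{main} with $t=4D$, the graph $G$ has a vertex cover $S$ with $|S|\le4D$. Add the edges of $G$ between $U-S$ and $S$ one at a time. By Lemma~\ref{core}, each vertex of $U-S$ picks $d+1$ of them. So $(d+1)|U-S|<d(|S|+|U-S|)$, and hence $|U|<T<|V|$.

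Choose $z\notin U$. Let $K$ be its maximal clique and let $Y=V-K\ne\emptyset$. For $a\in Y$ put $Q_a=N_{\bar G}(a)\cap K$. By Lemma~\ref{cliques}, $|Q_a|\le d-1$.

\begin{claim}\label{dominate}
$N_G(z)\subseteq Q_a\cup Q_b$ for every edge $ab$ of $G[Y]$.
\end{claim}

\begin{proof}
Let $x\in N_G(z)$. After deleting $U-\{x,a,b\}$, the edges $zx$ and $ab$ lie in one component. Take a shortest path from $\{z,x\}$ to $\{a,b\}$ in what remains of $\bar G$. Any inner vertex would belong to $U-\{x,a,b\}$, so the path is a single edge. It does not start at $z$, so $x\in Q_a\cup Q_b$.
\end{proof}

A triangle in $G[Y]$ would give $2k\le3(d-1)$, so $G[Y]$ is triangle-free. Let $\delta_a$ be the degree of $a$ in $G[Y]$, and let $c_a=d+1-|Q_a|$. Then $\delta_a\ge k-|Q_a|\ge c_a$. For an edge $ab$ of $G[Y]$, the claim gives $c_a+c_b\le R$. Therefore $(c_a-1)(c_b-1)\le(R/2-1)^2<k-R+1$, that is,
\[
c_ac_b<k-R+c_a+c_b\le\delta_a+\delta_b.
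\]

Give the vertices $a\in Y$ independent uniform labels $\omega_a\in[0,1]$. First add the edges of $\bar G[K]$, then the edges of $\bar G$ between $K$ and $Y$, and then the edges $ab$ of $G[Y]$ in increasing order of $\omega_a+\omega_b$.

For such an edge, Claim~\ref{dominate} gives $Q_a\not\subseteq Q_b$, so $Q_a+b$ is not a clique. Hence $a$ picks exactly its edges to $Q_a$ and to its $c_a$ neighbors in $G[Y]$ with the smallest labels. Since $a$ and $b$ have no common neighbor in $G[Y]$, they pick $ab$ independently. The expected number of edges of $G[Y]$ picked by both ends is therefore
\[
\sum_{ab}\frac{c_ac_b}{\delta_a\delta_b}<\sum_{ab}\Big(\frac1{\delta_a}+\frac1{\delta_b}\Big)=|Y|.
\]
By Lemma~\ref{pick}, $r(\bar G)>d|K|-D+(d+1)|Y|-|Y|=d|V|-D$, a contradiction.

\section{Graphs of high essential connectivity that are not globally rigid}\label{examples}

\subsection*{The lower bound (\ref{lower})}
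The graphs of \cite{LY} give $t(d,k)\ge2D$, so we may assume $d<k\le2d$. Let $s=\lceil\frac{kD}{k-d}\rceil-1\ge k$. We generalize the construction given in \cite{Gu} for $d=2$ and $k=3$.

Let $n$ be a large multiple of $k$. Choose numbers $m_i\in\{\lfloor s/k\rfloor,\lceil s/k\rceil\}$ for $i\in\mathbb Z_n$ so that any $k$ consecutive ones have sum $s$. Take $m_i$ copies of the interval $\{i,\dots,i+k-1\}$. This gives an $s$-regular $k$-uniform hypergraph on $\mathbb Z_n$.

A partition of $\mathbb Z_n$ into two nonempty parts splits at least two pairs of consecutive points. Each of these pairs lies in a run of $k-1$ consecutive intervals. If the two runs overlap, they contain $k$ consecutive intervals. If not, they have total multiplicity at least $2(s-\lceil s/k\rceil)\ge s$. So the hypergraph stays connected when fewer than $s$ hyperedges are deleted.

Replace each point by a copy of $K_s$. Replace each hyperedge by a vertex joined to one vertex in each of its $k$ copies of $K_s$, using every vertex of these copies once. Call the resulting graph $G$.

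Deleting fewer than $s$ vertices affects fewer than $s$ hyperedges. So all remaining vertices of the copies of $K_s$ lie in one component, and the other components are single vertices that have lost all their $k$ neighbors. Thus $G$ is $k$-connected and essentially $s$-connected, and $\tau(G)\ge n(s-1)$. Since $r(G)\le n(ds-D)+ns$ and $|V(G)|=ns+ns/k$, we have
\[
r(G)-d|V(G)|\le n\Big(\frac{s(k-d)}k-D\Big)<-D
\]
for large $n$. So $G$ is not even rigid.

\subsection*{The second statement of Theorem \ref{literal}}
Let $k\le2d+4-2\sqrt{2d+3}$. This bound is at least $d+1$, so we may assume $k\ge d+1$. Put $q_1=\lfloor k/2\rfloor$ and $q_2=\lceil k/2\rceil$. We now have $R=2d+2-k\ge2\sqrt k$, so $q_2<d$ and
\begin{equation}\label{tensor}
(d+1-q_1)(d+1-q_2)=\lfloor R^2/4\rfloor\ge k.
\end{equation}

Take disjoint sets $Q_1,Q_2,Y_1,Y_2,I$ with $|Q_i|=|Y_i|=q_i$ and $|I|\ge\max\{k,t\}$. Make $Q=Q_1\cup Q_2$ complete, and completely join consecutive sets in the cyclic order $I,Q_1,Y_1,Y_2,Q_2$. Call this graph $G$.

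Deleting fewer than $k$ vertices empties at most one of the five sets, or exactly $Q_1$ and $Y_1$. So $G$ is $k$-connected. Every edge either meets the complete set $Q$, or joins $Y_1$ to $Y_2$ and dominates $V(G)-I$. Hence any two disjoint edges are joined by an edge, and $G$ is essentially $t$-connected.

Let $p$ be generic and write $\hat v=(p(v),1)\in\R^{d+1}$. A {\bf stress matrix} is a symmetric matrix $\Omega$ that vanishes on pairs of distinct non-adjacent vertices and satisfies $\sum_v\Omega_{uv}\hat v=0$ for all $u$. If $G$ is globally rigid, then by Gortler, Healy and Thurston \cite{GHT} some stress matrix has a kernel of dimension exactly $d+1$. We show that none does. The argument is modelled on the treatment of complete bipartite graphs by Bolker and Roth \cite{BR} and Connelly \cite{Co}.

Let $W_i$ be the span of $\{\hat v:v\in Q_i\}$, and let $\varphi_i:\R^{d+1}\to\R^{d+1}/W_i$ be the quotient map. The equations at $a\in Y_1$ and $b\in Y_2$ give
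\[
\sum_a\Omega_{aa}\,\varphi_2(\hat a)\otimes\varphi_1(\hat a)=-\sum_{a,b}\Omega_{ab}\,\varphi_2(\hat a)\otimes\varphi_1(\hat b)=\sum_b\Omega_{bb}\,\varphi_2(\hat b)\otimes\varphi_1(\hat b).
\]
Since $W_1+W_2=\R^{d+1}$, the map $(\varphi_2,\varphi_1)$ is onto. So the tensors $\varphi_2(x)\otimes\varphi_1(x)$ span the whole tensor product. By \eqref{tensor} and genericity, the $k$ such tensors that come from $Y_1\cup Y_2$ are linearly independent. Hence the diagonal of $\Omega$ vanishes on $Y_1\cup Y_2$.

Choose a nonzero linear form $\alpha$ that vanishes on $W_1$. Let $f(v)=\alpha(\hat v)$ for $v\in Y_2$, and $f(v)=0$ otherwise. Then $\Omega f$ vanishes on $I\cup Q_1\cup Y_2$. It also vanishes on $Y_1$, because $\sum_b\Omega_{ab}\hat b\in W_1$ for $a\in Y_1$. By the symmetry of $\Omega$, we have $\sum_v(\Omega f)(v)\hat v=0$. The vectors $\hat v$ with $v\in Q_2$ are independent, so $\Omega f=0$.

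The function $f$ is nonzero and vanishes on $Q$, so it is not an affine function of $p$. Thus the kernel of $\Omega$ has dimension at least $d+2$, and $G$ is not globally rigid in $\R^d$.

\end{document}
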